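# Fast Detection of a ¹⁷¹Yb⁺ Qubit using a Closed Fluorescence Cycle and a Protected Shelf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast detection of a ¹⁷¹Yb⁺ qubit is limited by off-resonant pumping between the qubit states. Electron shelving avoids this, but adds errors from the shelving pulse and from decay of the shelf. We propose a scheme in which angular momentum conservation suppresses all three. Circularly polarized light and two microwave tones form a closed fluorescence cycle that excludes one ground sublevel. The dark state is shelved so that a failed pulse, or a decay to the ground level, leaves the ion in that sublevel, where it stays dark. We derive bounds on the error and the mean detection time. For a demonstrated photon detection efficiency of 4.356% and ideal polarizations, they give errors of $4.5\times10^{-5}$ in 11 μs, $1.2\times10^{-5}$ in 14 μs and $5.8\times10^{-6}$ in 20 μs, with no discarded trials. These are calculated values; no experiment or simulation is reported.

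---

Error correction with trapped ions needs measurements that are both fast and accurate. Crain *et al.* [1] detected a ¹⁷¹Yb⁺ qubit in an average time of 11 μs with an error of $6.9(6)\times10^{-4}$, using a superconducting nanowire detector and an overall detection efficiency $\varepsilon=4.356\%$. They drove the usual $F=1\to F'=0$ line [2,3]. This line is not closed, because $F'=1$ lies only 2.1 GHz away. They estimated that their error would still be $5.9\times10^{-4}$ without any background light.

Lower errors have come from electron shelving [4], at much longer times. In ¹⁷¹Yb⁺, slow transfer to $F_{7/2}$ has given a detection error of $6(7)\times10^{-6}$ in a further 1 ms [5], and a state preparation and measurement (SPAM) error of $2.1\times10^{-4}$ [6]. The lowest SPAM error reported without discarding trials is $5.3\times10^{-5}$, in 354 μs with ¹³³Ba⁺ [7]. About $2\times10^{-5}$ of that error budget belongs to the readout. A heralded protocol has reached $5(4)\times10^{-6}$ by rejecting trials [8]. Decision rules alone cannot remove shelf decay, which enters at first order even for the time-optimal rule [9].

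Several ideas used below are known. Circular polarization closes the stretched $P_{3/2}$ cycle in other ions [10], and readout can be protected by placing several transitions between the two outcomes [11,12]. Mai *et al.* combined shelving with the usual ¹⁷¹Yb⁺ cycle, in which unshelved population stays dark but the bright state still leaks [13]. Dark-state destabilization and microwave repumping are discussed in Ref. [14]. Stopping on photon arrival times follows Refs. [1,9,15].

In this work, we construct a $P_{1/2}$ cycle from which the light cannot pump the bright state, and pair it with a shelf that cannot decay directly to a bright ground sublevel. The shelving error and the main decay channel of the shelf then matter only in combination with a second fault. At the detection time of Ref. [1], the calculated error is 15 times smaller than theirs. At 14 μs it is below the readout error of Ref. [7].

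## Results

### Closed Cycle and Protected Shelf

Write $m$ for the total angular momentum along a bias field of 20 mT. The $S_{1/2}$ states are the qubit states $|0\rangle=|F{=}0\rangle$ and $|1\rangle=|F{=}1,m{=}0\rangle$, together with $|\pm\rangle=|F{=}1,m{=}\pm1\rangle$. Let $|e\rangle$ and $|b\rangle$ be the $m=+1$ states of $P_{1/2}$ and of the repumping level $^3[3/2]_{1/2}$. Their decay rates are $\Gamma$ and $\Gamma_b$. Sublevels of $D_{3/2}$ are labelled $(F,m)$.

The *bright manifold* consists of $|0\rangle$, $|1\rangle$, $|+\rangle$, $|e\rangle$, $|b\rangle$ and the five $D_{3/2}$ states with $m\ge0$. Two selection rules underlie the scheme.

1. Absorption of $\sigma^+$ light from a state with $m\ge0$ gives $m\ge1$, and electric dipole emission then gives $m\ge0$. So $\sigma^+$ light at 369.5 nm and 935 nm never takes the ion out of the bright manifold, at any detuning or intensity.
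2. Quadrupole emission changes $m$ by at most two. So the only ground state to which the shelf $|h\rangle=|D_{5/2},m{=}-3\rangle$ can decay is $|-\rangle$. Its main decay, to $F_{7/2}$, also leaves the ion dark.

The state $|-\rangle$ thus acts as a buffer between the shelf and the bright manifold.

**Mapping** ($t_0=0.7$ μs). A microwave pulse takes $|0\rangle$ to $|-\rangle$. A two-tone 411 nm pulse then takes $|-\rangle$ to $|h\rangle$, and takes any population left in $|0\rangle$ to an $m=-2$ state of $D_{5/2}$. The state $|1\rangle$ is not addressed.

**Detection.** The following period, of length $t_p=1$ μs, is repeated.

- *Window* ($t_f=0.75$ μs). A resonant $\sigma^+$ beam drives $|0\rangle\leftrightarrow|e\rangle$ with Rabi frequency $\Omega=2\sqrt3\,g$. A $\pi$-polarized microwave tone drives $|0\rangle\leftrightarrow|1\rangle$, tuned $g$ above resonance. A $\sigma^+$ microwave tone drives $|0\rangle\leftrightarrow|+\rangle$, tuned $g$ below resonance. Both have Rabi frequency $2g$. Two $\sigma^+$ tones at 935 nm couple $(1,0)$ and $(2,0)$ to $|b\rangle$, with Rabi frequency $2g_b$ and detunings $\pm g_b$, where $g_b=4\Gamma_b$.
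- *Wait* (50 ns). All fields are off while $|e\rangle$ decays.
- *Transfer* (200 ns). One microwave pulse exchanges $(2,2)\leftrightarrow(1,1)$ and $(2,1)\leftrightarrow(1,0)$. A second exchanges $(1,1)\leftrightarrow(2,0)$. Together they bring the $D_{3/2}$ states with $m>0$ within reach of the repumper.

**Decision.** We report $|1\rangle$ at the second detector click. We report $|0\rangle$ if there is no click in the first $N$ periods, or fewer than two in the first $2N$.

The mean time between decays of $|e\rangle$ during a window is (see Methods)

$$T=\frac4\Gamma+\frac{3\Gamma}{\Omega^2}. \tag{1}$$

This equals the optimized value for the usual cycle [1], so closing the cycle costs no fluorescence while the light is on.

### Detection Error and Detection Time

We use the following model. The ion is at rest, the polarizations are ideal and the transfer pulses are exact. The driven levels obey the rotating-wave master equation, and $|e\rangle$ empties during the wait. Each decay of $|e\rangle$ gives a click with probability $\varepsilon$, or goes to $D_{3/2}$ with probability $\beta$. Emission from $J=1/2$ is isotropic, so for polarization-insensitive detection we can take $\varepsilon$ from Ref. [1]. The faults listed in Table I occur independently.

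**Table I. Faults included in the model.**

| Fault | Value used | Basis |
|---|---|---|
| Microwave mapping fails, $p_m$ | $10^{-4}$ | assumed; $5\times10^{-5}$ on a clock line in [7] |
| A 411 nm transfer fails, $p_o$ | $3\times10^{-3}$ | assumed; reached on other sublevels with 0.54 μs pulses in [16] |
| Mapping disturbs state 1, $p_x$ | $10^{-7}$ | assumed; see Methods |
| Shelf decays to $S_{1/2}$, $\gamma_S$ | 30 s⁻¹ | lifetime 7.2 ms, branching 0.17(3) [17] |
| Shelf decays to $D_{3/2}$, $\gamma_M$ | 0.03 s⁻¹ | calculated in [6] |
| Light pumps the buffer bright, $R_-$ | $3.6\times10^{-7}\,\Omega^2/\Gamma$ | Methods |
| Poisson background in windows, $R_{bg}$ | $10\,(\Omega/\Gamma)^2$ s⁻¹ | scaled from [1] |
| Bright-manifold leakage per decay, $\ell$ | $2.6\times10^{-7}$ at $\Omega=\sqrt3\Gamma$; $1.0\times10^{-7}$ at $\Omega=\Gamma$ | Methods |

Set $t=t_0+Nt_p$ and $\nu=R_{bg}Nt_f$, and define

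$$q=(p_m+R_-Nt_f)(p_o+\gamma_St)+\gamma_Mt. \tag{2}$$

Within this model, the errors for $|0\rangle$ and $|1\rangle$ and the mean detection time for equally likely inputs obey

$$E_0\le(1+4\nu)q+2\nu^2, \tag{3}$$

$$E_1\le\mu^N+N\mu^{2N-1}+\frac{2\ell}{\varepsilon}+p_x, \tag{4}$$

$$\bar t\le t_0+\frac{t_p}{2}\left[N(1+\nu+q)+\frac{2}{1-\mu}+2N\left(p_x+\frac{2\ell}{\varepsilon}\right)\right]. \tag{5}$$

Here $\mu=0.55$ for $\Omega=\sqrt3\,\Gamma$ and $\mu=0.65$ for $\Omega=\Gamma$. The proofs are in Methods, and Table II evaluates the bounds.

The product in Eq. (2) is the source of the improvement. In ordinary shelving, $p_o+\gamma_St\approx4\times10^{-3}$ would itself set the scale of the dark-state error. Here it is multiplied by a factor of order $10^{-3}$.

**Table II. Calculated upper bounds, compared with the measured result of Ref. [1].** Times include the mapping.

| $\Omega$ | $N$ | $\bar t$ (μs) | $E_0$ | $E_1$ | $(E_0+E_1)/2$ |
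|---|---|---|---|---|---|
| $\sqrt3\,\Gamma$ | 16 | 10.93 | $6.8\times10^{-6}$ | $8.3\times10^{-5}$ | $4.5\times10^{-5}$ |
| $\sqrt3\,\Gamma$ | 22 | 13.93 | $9.7\times10^{-6}$ | $1.4\times10^{-5}$ | $1.2\times10^{-5}$ |
| $\Gamma$ | 32 | 19.6 | $5.8\times10^{-6}$ | $5.8\times10^{-6}$ | $5.8\times10^{-6}$ |
| Ref. [1] | | 11 | | | $6.9(6)\times10^{-4}$ |

## Discussion

With the photon detection efficiency of Ref. [1], the scheme gives a calculated fidelity above 99.995% in the same time, well past the 99.941% limit estimated there for the usual cycle. At 14 μs, its error is about half the readout error of Ref. [7], whose shelving and detection take 344 μs. Part of that speed difference reflects the lower efficiency, 0.6%, in Ref. [7]. At 20 μs, the error is comparable to the best heralded result [8], without rejecting any trial. Our figures exclude state preparation and the later clearing of the shelf.

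Equations (3)–(5) are proved within the stated model. The inputs $\ell$ and $R_-$ come from leading-order perturbation theory, and the pulse errors are assumptions. Table II is therefore a prediction and not a new experimental record.

The scheme needs a 411 nm laser and microwave fields of 1–3 mT with controlled polarization. The microwave Rabi frequencies in the window are $2\pi\times19.6$ MHz and $2\pi\times11.3$ MHz at the two operating points. Comparable rates have been reached in ²⁵Mg⁺ [18], and polarization control has been shown in ¹⁷¹Yb⁺ [19], but we know of no experiment combining them at 12.6 GHz. Optical polarization impurities of $10^{-5}$ would add a few times $10^{-6}$ to the error. The bias field also raises the qubit's field sensitivity to 1.2 kHz/μT.

We do not improve on the crosstalk result of Ref. [1]. The optical dose is three to six times larger than theirs, and data qubits would also need protection from the microwaves.

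## Methods

We use $\hbar=1$, $\Gamma^{-1}=8.12$ ns, $\Gamma_b^{-1}=37.7$ ns and a $D_{3/2}$ lifetime of 52.7 ms [20]. The branching ratios of $|e\rangle$ and $|b\rangle$ to $D_{3/2}$ are $\beta=0.00501$ and $\beta_b=0.018$. The hyperfine splittings are $\Delta=2\pi\times12.643$ GHz in $S_{1/2}$, $\Delta_P=2\pi\times2.105$ GHz in $P_{1/2}$, and $2\pi\times0.86$ GHz in $D_{3/2}$ [3].

### Photon Waiting Times

During a window, the Hamiltonian of the cycle is

$$H=g\Big(\sqrt3\,|e\rangle\langle0|+|0\rangle\langle1|+|0\rangle\langle+|+\text{h.c.}\Big)+g\big(|+\rangle\langle+|-|1\rangle\langle1|\big).$$

In the ordered basis $(|+\rangle-|1\rangle)/\sqrt2$, $(|+\rangle+|1\rangle)/\sqrt2$, $|0\rangle$, $|e\rangle$, this is a chain with couplings $g,\sqrt2g,\sqrt3g$. Hence $H=g(a+a^\dagger)$, where $a$ is the oscillator lowering operator truncated to levels $0,\dots,n$ with $n=3$. The repumper has the same form, with $n=2$ and parameters $g_b,\Gamma_b$.

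Let $\Pi$ project on the decaying level $n$. In the absence of a decay, observables evolve under

$$\mathcal K(O)=i[H,O]-\tfrac\Gamma2\{\Pi,O\}.$$

Put $P=i(a^\dagger-a)$ and

$$\hat\tau=T-\frac{\Gamma}{4g^2}\Pi+\frac{P}{2g},\qquad T=\frac{n+1}{\Gamma}+\frac{\Gamma}{4g^2}.$$

From $[a,a^\dagger]=1-(n+1)\Pi$ we get $i[H,P]=-2g[1-(n+1)\Pi]$. Direct multiplication gives $i[H,\Pi]=-g\{\Pi,P\}$. The terms in $\{\Pi,P\}$ then cancel in $\mathcal K(\hat\tau)$, as do those in $\Pi$, leaving

$$\mathcal K(\hat\tau)=-1. \tag{6}$$

No eigenvector of a connected chain vanishes at its end, so every state eventually decays. It follows that $\hat\tau=\int_0^\infty e^{\mathcal Ks}(1)\,ds\ge0$ is the operator for the mean time to the next decay.

A decay of $|e\rangle$ to the ground level prepares a mixture $\rho_0$ of $|0\rangle$, $|1\rangle$ and $|+\rangle$. These are real vectors in the chain basis, while $P$ is imaginary and antisymmetric. Therefore $\mathrm{Tr}(\rho_0\hat\tau)=T$ for any branching ratios, which proves Eq. (1).

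The eigenvalues of $P$ and of $H/g$ are the zeros of the Hermite polynomial $He_{n+1}$. The largest is $\zeta=\sqrt3$ for $n=2$ and $\zeta=\sqrt{3+\sqrt6}=2.3344$ for $n=3$. Thus $\tau_-\le\hat\tau\le\tau_+$, where

$$\tau_-=\frac{n+1}\Gamma-\frac{\zeta}{2g},\qquad \tau_+=T+\frac\zeta{2g}.$$

*Cycle.* Call a decay *terminal* if it gives a click or goes to $D_{3/2}$. This has probability $\varepsilon'=\varepsilon+\beta$, and a fraction $\phi=\beta/\varepsilon'=0.10315$ of terminal decays go to $D_{3/2}$. Evolution without a terminal decay is generated by

$$\mathcal L(O)=\mathcal K(O)+(1-\varepsilon')\,\Gamma\,\mathrm{Tr}(\rho_0O)\,\Pi .$$

Take $V=1+\theta\hat\tau$ with $\theta=\varepsilon'/[(1-\varepsilon')T]$. Since $\mathcal K(1)=-\Gamma\Pi$ and $(1-\varepsilon')(1+\theta T)=1$, Eq. (6) gives $\mathcal L(V)=-\theta$. Also $1\le V\le A$, where $A=1+\theta\tau_+$. Hence $\mathcal L(V)\le-\lambda V$ with $\lambda=\theta/A$. From any initial state of the cycle, the probability of no terminal decay within time $s$ is therefore

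$$y(s)\le Ae^{-\lambda s}. \tag{7}$$

*Repumper.* Here $\tau_+=3.2322/\Gamma_b$ and $\tau_-=2.7834/\Gamma_b$. Equation (6) implies $\mathcal K(\hat\tau)\le-\hat\tau/\tau_+$. So the time $t_d$ until $|b\rangle$ decays satisfies $\Pr(t_d>s)\le(\tau_+/\tau_-)e^{-s/\tau_+}$. Evaluating and integrating this bound gives

$$\Pr(t_d>t_f)\le0.0025,\qquad \langle e^{\lambda t_d}\rangle\le M=1+\frac{\tau_+}{\tau_-}\,\frac{\lambda\tau_+}{1-\lambda\tau_+}. \tag{8}$$

### Probability of Missing a Bright Ion

Ignore leakage for now. At the start of a window, divide the bright manifold into four classes, and assign them weights $1\le w_X\le w_Y\le w_Z$:

- $C$: the three ground states, with weight 1;
- $X$: $(1,0)$, $(2,0)$ and $|b\rangle$, with weight $w_X$;
- $Y$: $(2,2)$ and $(2,1)$, with weight $w_Y$;
- $Z$: $(1,1)$, with weight $w_Z$.

We show that the expected weight after one period, counting only histories without a click, is at most $\mu$ times the initial weight. The drives in a window do not couple different classes, and the transfer permutes basis states. Coherences between classes therefore do not enter, and each class can be checked separately.

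A decay from $|e\rangle$ or $|b\rangle$ to $D_{3/2}$ gives $m=2,1,0$ with probabilities $\frac12,\frac13,\frac16$. Diagonalizing the $m=1$ block gives the probability for $(1,1)$:

$$\frac16\left[1-\frac{1-2x}{\sqrt{(1-2x)^2+3}}\right]<0.123 .$$

Here $x=0.26$ is the ratio of $g_J\mu_BB$ to the hyperfine splitting. The transfer sends $(2,2)$ and $(2,1)$ into $X$, and sends $(1,1)$ into $Y$. Arrivals with $m=0$ are given the largest weight, whatever happens to them next. A fresh arrival in $D_{3/2}$ thus has expected weight at most

$$w_F=0.710\,w_X+0.123\,w_Y+0.167\,w_Z .$$

An ion in the cycle that avoids a terminal decay with probability $y$ ends the period with expected weight at most $y+\phi w_F(1-y)$. For $\phi w_F<1$, this increases with $y$. Put $\alpha=Ae^{-\lambda t_f}$. By Eq. (7), class $C$ requires

$$\alpha+\phi w_F(1-\alpha)\le\mu. \tag{9}$$

An ion in $X$ has three possible fates. It may fail to be repumped, decay back to $D_{3/2}$, or enter the cycle at time $t_d$, in which case $y\le\alpha e^{\lambda t_d}$. By Eq. (8), it suffices that

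$$0.0025\,w_Z+\beta_bw_F+\alpha M+\phi w_F(1-\alpha M)\le\mu w_X. \tag{10}$$

Classes $Y$ and $Z$ pass to $X$ and $Y$ respectively, so they require $w_X\le\mu w_Y$ and $w_Y\le\mu w_Z$. Table III gives weights that satisfy all four conditions.

**Table III. Verification of the four conditions.**

| | $\Omega=\sqrt3\,\Gamma$ | $\Omega=\Gamma$ |
|---|---|---|
| $A$ | 1.0749 | 1.0806 |
| $\lambda$ (μs⁻¹) | 1.1698 | 0.8312 |
| $\alpha$ | 0.4471 | 0.5794 |
| $M$ | 1.1931 | 1.1309 |
| $\mu$ | 0.55 | 0.65 |
| $w_X,\ w_Y,\ w_Z$ | 1.21, 2.2, 4.0 | 1.17, 1.8, 2.8 |
| $w_F$, rounded up | 1.80 | 1.52 |
| Eq. (9) | $0.5498\le0.55$ | $0.6454\le0.65$ |
| Eq. (10) | $0.663\le0.6655$ | $0.744\le0.7605$ |

All weights are at least 1, so an ion starting in $C$ gives no click in $k$ periods with probability at most $\mu^k$. After a click, the expected weight at the start of the next period is at most 1. The same bound therefore applies to the wait for the second click.

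### Error and Time Bounds

For input $|1\rangle$, the first click is missed with probability at most $\mu^N$. It falls in period $k$ with probability at most $\mu^{k-1}$, and the second click is then missed with probability at most $\mu^{2N-k}$. Summing over $k\le N$ gives $N\mu^{2N-1}$. Two clicks take $2/\varepsilon$ decays on average, so leakage occurs first with probability at most $2\ell/\varepsilon$. Background clicks can only help. Adding $p_x$ proves Eq. (4).

For input $|0\rangle$, the ion can become bright within $N$ periods in three ways:

1. The microwave mapping fails, and the 411 nm transfer then fails or its target decays to $S_{1/2}$.
2. The ion reaches the buffer, by a failed 411 nm transfer or by shelf decay, and the light then pumps it out.
3. The shelf decays to $D_{3/2}$.

The probabilities sum to at most $q$, and to at most $4q$ over $2N$ periods. If none of these occurs in the first $N$ periods, an error needs one of two things. Either there are two background clicks, with probability at most $(2\nu)^2/2$, or an early background click is followed by one of the three events, with probability at most $4\nu q$. This proves Eq. (3).

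Input $|0\rangle$ takes more than $N$ periods only after an early click, which has probability at most $\nu+q$. Without a fault, input $|1\rangle$ takes at most $2\sum_{k\ge0}\mu^k$ periods on average. No run exceeds $2N$ periods. This proves Eq. (5).

### ¹⁷¹Yb⁺ Leakage Rates

We work to leading order in the ratios of the couplings to the detunings, and use zero-field matrix elements in $S_{1/2}$ and $P_{1/2}$.

*Pumping of the buffer.* The beam couples $|-\rangle$ to the two $m=0$ states of $P_{1/2}$, each with Rabi frequency $\Omega$, at detunings $\Delta$ and $\Delta'=\Delta+\Delta_P$. One path leads to $|0\rangle$ and the other to $|1\rangle$. Both lead to $|+\rangle$, with opposite signs. Each branching ratio is $1/3$, so

$$R_-=\frac{\Omega^2\Gamma}{12}\left[\frac1{\Delta^2}+\frac1{\Delta'^2}+\Big(\frac1\Delta-\frac1{\Delta'}\Big)^2\right]=3.5\times10^{-7}\,\frac{\Omega^2}{\Gamma}.$$

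The bright pumping rate of 16.4 s⁻¹ in Ref. [1] corresponds to $\Omega^2=0.45\,\Gamma^2$. Their background of 4.2 s⁻¹ therefore scales as $9.3\,(\Omega/\Gamma)^2$ s⁻¹.

*Leakage caused by the window microwaves.* In terms of the electron spin, the full coupling is

$$4gS_z\cos\omega_1t+\sqrt2\,g\,(S_+e^{-i\omega_2t}+\text{h.c.}).$$

It is one third as strong in $P_{1/2}$. Its nonresonant terms open two channels to $|-\rangle$.

First, $|e\rangle$ can emit an optical and a microwave photon together. Summing over the two $m=0$ intermediate states in $S_{1/2}$ and the two in $P_{1/2}$ gives the probability

$$\frac{g^2}{3}\left[\frac1\Delta-\frac1{2\Delta}+\frac13\Big(\frac1{\Delta-\Delta_P}-\frac1\Delta\Big)\right]^2=0.107\,\frac{g^2}{\Delta^2}.$$

Second, the two tones together couple $|1\rangle$ to $|-\rangle$. The paths through $|0\rangle$ and through the diagonal element of $S_z$ give the coupling $\kappa=g^2/2\Delta+g^2/\Delta$. With our detunings, $|-\rangle$ has rotating-frame energy $\omega_-=-(3g+\omega_Q)$. Here $\omega_Q=2\pi\times12.4$ MHz is the second-order Zeeman shift of the qubit frequency.

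After a decay to a state $|\psi\rangle$, the leakage probability before the next decay is

$$\kappa^2\,\big|\langle1|(\omega_--H+i\Gamma\Pi/2)^{-1}|\psi\rangle\big|^2 .$$

The resolvent has norm at most $(|\omega_-|-\zeta g)^{-1}$, and the eigenvalues of $\rho_0$ are below 0.35. The two channels emit at different optical frequencies, so their probabilities add. The total is at most

$$\left[0.107+0.79\Big(\frac{g}{\omega_Q+0.66\,g}\Big)^2\right]\frac{g^2}{\Delta^2}.$$

This is $1.9\times10^{-7}$ at $\Omega=\sqrt3\,\Gamma$ and $4.1\times10^{-8}$ at $\Omega=\Gamma$.

*Leakage from $D_{3/2}$.* Only sublevels with $m\le1$ can decay to $|-\rangle$. The largest branching ratio is that of $(1,1)$, namely $\frac45\times0.633<0.51$. A visit to $D_{3/2}$ spends on average less than 0.9 μs in these sublevels. This total allows:

- 1 μs for the third of arrivals with $m=1$;
- 1.2 μs for the sixth of arrivals with $m=0$;
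- 0.2 μs of transfer and 0.13 μs of repumping for every arrival;
- a further 3% for failed repumping.

The contribution to $\ell$ is at most $0.51\,\beta\,(0.9\ \mu\text{s})/(52.7\ \text{ms})=4.4\times10^{-8}$.

The Breit–Rabi formula places the transfer lines at 928, 1055 and 607 MHz. The lines that leave the bright manifold lie at 1164 and 716 MHz, at least 109 MHz away, with relative amplitude $r\le1.6$. A 100 ns $\pi$ pulse with a $\sin^2$ envelope, detuned by $j=10.9$ cycles, excites such a line with first-order amplitude at most $r/[2j(j^2-1)]$. Allowing a probability of $10^{-6}$ per visit adds $5\times10^{-9}$ to $\ell$.

The totals are $2.4\times10^{-7}$ and $9.0\times10^{-8}$. Table I rounds them up to leave room for higher-order terms and switching transients, which we have not bounded rigorously.

### Technical Tolerances

The following are first-order estimates and are not included in Table II. An added leakage $\delta\ell$ per decay raises the average error by $\delta\ell/\varepsilon$.

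A fraction $f$ of $\pi$-polarized intensity at 369.5 nm excites $|F'{=}1,m{=}0\rangle$, which is detuned by $\omega_Z'\approx2\pi\times90$ MHz. The ion spends about $T/3$ in $|0\rangle$ per decay, so $\delta\ell\approx f\,\Omega^2\Gamma T/(36\,\omega_Z'^2)$. The added error is about $0.5f$ at $\Omega=\sqrt3\,\Gamma$ and $0.2f$ at $\Omega=\Gamma$. A $\sigma^-$ impurity is twice as far detuned and contributes a quarter as much.

A $\sigma^-$ microwave component of relative amplitude $\xi$ gives $\delta\ell\approx(\xi g/\omega_Z)^2/3$, with $\omega_Z=2\pi\times280$ MHz. For $\xi=1\%$, the added error is about $10^{-6}$ or less.

During the mapping, the nearest microwave line from $|1\rangle$ is 280 MHz from the drive. The nearest 411 nm line from $|1\rangle$ is about 100 MHz away, using the $D_{5/2}$ hyperfine constant of $-63.6$ MHz [21]. The value of $p_x$ assumes pulses with smooth edges, lasting about 50 ns.

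## Data Availability

No data were generated. All calculated values follow from the formulas above and the cited constants.
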